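\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}

\title[Non-linear Besov spaces and shifted grids]{Characterization of non-linear Besov spaces for the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Besov regularity of a function from $[0,1]^n$ into a metric space is shown to be equivalent to a summability condition on its increments along one suitably shifted dyadic grid. This holds for all $s>0$ and $0<p,q\le\infty$, and continuity is not required. For $0<s<1$ we determine how special the shift has to be: every shift works if and only if $s>n/p$, almost every shift works if and only if $s>n/p-n/q$, and in all cases the suitable shifts form a set of full Hausdorff dimension. The main tool is a Jackson inequality for point samples which holds at all scales simultaneously.
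\end{abstract}

\maketitle

\section{Introduction}

Most descriptions of the Besov spaces $B^s_{p,q}$ use the linear structure of the target space. Two of them need only distances: the classical one, by integrals of increments, and the discrete one, by sums of increments between neighbouring dyadic points. For real valued functions of sufficiently high regularity their equivalence is due to Kamont~\cite{Kamont}; see also Ciesielski, Kerkyacharian and Roynette~\cite{CKR} and Rosenbaum~\cite{Rosenbaum}. Liu, Pr\"omel and Teichmann~\cite[Theorem~2.2]{LPT} proved it for functions from $[0,1]$ into an arbitrary metric space, provided that $1/p<s<1$ and $1\le p,q\le\infty$. Their theorem has been applied, for instance, to curves in Wasserstein spaces~\cite{Abedi}.

Metric space valued Besov functions make sense for all $p,q>0$ and also for $s\le 1/p$, see Friz and Seeger~\cite{FS}. To our knowledge, however, their characterization by point values has remained confined to $s>1/p$. At the critical regularity, Das and Esser~\cite{DE} recently placed the real valued continuous paths with bounded $p$-th variation along a regular sequence of partitions between $B^{1/p}_{p,1}$ and $B^{1/p}_{p,\infty}$. For $s\le 1/p$ the error of sampling at prescribed nodes is not governed by the integral modulus of smoothness, which led Kolomoitsev and Lomako~\cite{KL} to modify the modulus.

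In this article we keep both the classical norm and the discrete one, and we only allow the dyadic grid to be translated. One translation, common to all levels of the grid, turns out to restore the equivalence for all parameters, in every dimension~$n$, and for discontinuous functions as well. For $0<s<1$ there are exactly three regimes. If $s>n/p$, every shift can be used. If $n/p-n/q<s\le n/p$, any given shift fails for some function, but for a given function almost every shift can be used. If $s\le n/p-n/q$, there are continuous Besov functions whose discrete norm is infinite for almost every shift. Even then, every Besov function has a set of suitable shifts of Hausdorff dimension~$n$.

In the last regime no averaging over the shift can succeed. We construct the shift through its binary digits instead, passing from fine scales to coarse ones. This yields more than the equivalence of norms: on the resulting grid the sampling error is bounded by the $L^p$-modulus of continuity at every scale. The proofs use neither linear embeddings nor interpolation theory.

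\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:main} contains the definitions and the main results. In Section~\ref{sec:some} we construct the shift and prove the equivalence of the norms. Section~\ref{sec:thresholds} identifies the parameters for which every shift, or almost every shift, can be used.

\section{Main results and function spaces}\label{sec:main}

Let $(E,d)$ be a complete metric space, $n\in\N$ and $I:=[0,1]^n$. We call $f\colon I\to E$ measurable if it is an almost everywhere limit of simple functions. For $0<p\le\infty$, $0<h\le 1$ and $j\in\N_0$ we set
\[
  \delta_f(h):=\max_{1\le i\le n}\Big(\int_{I\cap(I-he_i)}d(f(x),f(x+he_i))^p\dd x\Big)^{1/p},
  \qquad \omega_j(f):=\sup_{0<h\le 2^{-j}}\delta_f(h),
\]
where $e_1,\dots,e_n$ is the standard basis of $\R^n$. The usual modifications for infinite exponents are understood throughout.

A \emph{shift} is a point $\theta\in[0,1)^n$. It determines the nested grids
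\[
  G_j^\theta:=(\theta+2^{-j}\Z^n)\cap I,\qquad G^\theta:=\bigcup_{j\ge0}G^\theta_j .
\]
A pair $\{x,x+2^{-j}e_i\}\subset G^\theta_j$ is an \emph{edge} of level~$j$, and we put
\[
  v_j^\theta(f):=\Big(2^{-jn}\sum_{\{x,y\}\text{ edge of level }j}d(f(x),f(y))^p\Big)^{1/p}.
\]
Let $\D_j$ be the partition of $[0,1)^n$ into the standard half-open dyadic cubes of side $2^{-j}$. Each $Q\in\D_j$ contains exactly one point $x_Q^\theta$ of $G_j^\theta$. The step function $S^\theta_jf$ is defined to be $f(x_Q^\theta)$ on $Q\in\D_j$.

Point values of a measurable function are understood in the standard way. Let $\Lambda_f$ be the set of $x\in I$ at which $f$ has an approximate limit, that is, at which some (necessarily unique) $z\in E$ satisfies
\[
  \lim_{t\downarrow0}t^{-n}\int_{I\cap B(x,t)}\min\{1,d(f(y),z)\}\dd y=0 .
\]
By Lebesgue's differentiation theorem, $x\in\Lambda_f$ and $z=f(x)$ for almost every~$x$. We always redefine $f(x):=z$ on $\Lambda_f$.

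\begin{definition}
  A shift $\theta$ is \emph{admissible} for $f$ if $G^\theta\subset\Lambda_f$ and a subsequence of $(S_j^\theta f)_{j\ge0}$ converges to $f$ almost everywhere.
\end{definition}

For $s>0$ and $0<p,q\le\infty$ we compare the following spaces.
\begin{itemize}
  \item $B^s_{p,q}(I;E)$ consists of the measurable functions $f\colon I\to E$ with
  \begin{equation}\label{eq:B}
    \|f\|_{s,p,q}:=\Big(\int_0^1\big(h^{-s}\delta_f(h)\big)^q\,\frac{\mathrm{d}h}{h}\Big)^{1/q}<\infty .
  \end{equation}
  \item $b^s_{p,q;\theta}(I;E)$ consists of the measurable functions $f\colon I\to E$ for which $\theta$ is admissible and
  \begin{equation}\label{eq:b}
    \|f\|_{s,p,q;\theta}:=\Big(\sum_{j\ge0}\big(2^{js}v_j^\theta(f)\big)^q\Big)^{1/q}<\infty .
  \end{equation}
\end{itemize}
For $n=1$ and $\theta=0$, the quantities \eqref{eq:B} and \eqref{eq:b} are exactly those of~\cite{LPT}.

\begin{remark}
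  Admissibility replaces the continuity assumption of~\cite{LPT}. Some condition of this kind is needed, since the indicator function of a compact set of positive measure disjoint from $G^\theta$ vanishes near every grid point. Every shift is admissible for a continuous function, and almost every shift is admissible for a measurable one (Lemma~\ref{lem:admissible}). In the estimates for continuous functions one may therefore ignore admissibility, and also the completeness of~$E$, by passing to the completion.
\end{remark}

Our main result is the discrete characterization without any restriction on the parameters.

\begin{theorem}\label{thm:main}
  Let $s>0$ and $p,q\in(0,\infty]$. Then
  \[
    B^s_{p,q}(I;E)=\bigcup_{\theta\in[0,1)^n}b^s_{p,q;\theta}(I;E),
  \]
  and there are constants $C_1,C_2>0$, depending only on $n,s,p,q$, such that
  \[
    C_1\|f\|_{s,p,q}\le\inf_{\theta\text{ admissible for }f}\|f\|_{s,p,q;\theta}\le C_2\|f\|_{s,p,q}
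  \]
  for all measurable $f\colon I\to E$. Moreover, for each $f\in B^s_{p,q}(I;E)$ the set of $\theta$ with $f\in b^s_{p,q;\theta}(I;E)$ has Hausdorff dimension~$n$.
\end{theorem}

The next theorem says precisely when the infimum can be replaced by a fixed shift, by a random shift, or by an average.

\begin{theorem}\label{thm:thresholds}
  Let $s\in(0,1)$ and $p,q\in(0,\infty]$.
  \begin{enumerate}
    \item If $s>n/p$, then every $f\in B^s_{p,q}(I;E)$ is continuous, $B^s_{p,q}(I;E)=b^s_{p,q;\theta}(I;E)$ for every $\theta$, and $\|f\|_{s,p,q;\theta}\sim\|f\|_{s,p,q}$ on this space, uniformly in~$\theta$. If $s\le n/p$, then for every $\theta$ there is a continuous $f\in B^s_{p,q}(I;\R)$ with $\|f\|_{s,p,q;\theta}=\infty$.
    \item If $s>n/p-n/q$, then every $f\in B^s_{p,q}(I;E)$ belongs to $b^s_{p,q;\theta}(I;E)$ for almost every~$\theta$. If $s\le n/p-n/q$, then there is a continuous $f\in B^s_{p,q}(I;\R)$ with $\|f\|_{s,p,q;\theta}=\infty$ for almost every~$\theta$.
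    \item Let $0<r<\infty$. The equivalence
    \[
      \|f\|_{s,p,q}\sim\Big(\int_{[0,1)^n}\|f\|_{s,p,q;\theta}^r\dd\theta\Big)^{1/r}
    \]
    holds for all $E$ and all measurable $f$ if and only if $s>n/p-n/\max\{q,r\}$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For $\theta=0$ and $p,q\ge1$, the positive half of (1) is the theorem of~\cite{LPT} if $n=1$, and it goes back to~\cite{Kamont} if $E=\R$. We include a short proof, which also gives the optimal order of the constant as $s\downarrow n/p$ (Proposition~\ref{prop:constant}). For failures of sampling at fixed nodes when $s\le1/p$, compare~\cite{KL}.

  For $q\le p$, the positive half of (2) is a Fubini argument. The underlying identity between shift averages of discrete sums and integrals of increments appears, for example, in~\cite{Cont}. Another Fubini-type property of Besov functions, their restriction to almost every hyperplane, fails as soon as $q>p$, see~\cite{Brasseur,MRS}. In our problem the threshold is different: for $s<n/p$ the condition in (2) says that $q$ is strictly smaller than the Sobolev exponent $np/(n-sp)$.
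\end{remark}

\begin{remark}
  Let $n=1$, $1<p<\infty$, $s=1/p$ and $q=\infty$. By Theorem~\ref{thm:main}, a continuous path belongs to $B^{1/p}_{p,\infty}$ if and only if, for some $\theta$, the sums of the $p$-th powers of its increments along the partitions $G_j^\theta\cup\{0,1\}$ are bounded in~$j$. The ``if'' part is contained in~\cite{DE} for real valued paths and balanced, complete refining sequences of partitions. By Theorem~\ref{thm:thresholds}, ``some $\theta$'' cannot be improved to ``almost every $\theta$''.
\end{remark}

Theorem~\ref{thm:main} will be deduced from the following Jackson inequality, in which $s$ and $q$ do not appear. We write $d_p(f,g):=\|d(f,g)\|_{L^p(I)}$.

\begin{theorem}\label{thm:jackson}
  Let $0<p<\infty$ and $\varepsilon>0$. There is a constant $C=C(n,p,\varepsilon)$ such that, for every measurable $f\colon I\to E$ with $\omega_0(f)<\infty$, the set of admissible shifts $\theta$ satisfying
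  \[
    d_p(f,S_j^\theta f)+v_j^\theta(f)\le C\,\omega_j(f)\qquad\text{for all }j\in\N_0
  \]
  has Hausdorff dimension at least $n-\varepsilon$.
\end{theorem}

\begin{remark}
  For a single $j$, a shift with this property is found by averaging. This is a classical device in approximation theory, see e.g.~\cite{Runovskii}. The point of Theorem~\ref{thm:jackson} is that one shift serves all~$j$. For such a shift, Fatou's lemma and the triangle inequality give
  \[
    \omega_j(f)\le\sup_{k\ge j}\omega_j(S_k^\theta f)\le C'\omega_j(f),\qquad j\in\N_0 .
  \]
  Thus the whole modulus of continuity, however slowly it decays, can be read off from the values of $f$ on $G^\theta$.
\end{remark}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ depending only on the parameters $n,s,p,q,r,\varepsilon$ that occur in the statement at hand, and $a\sim b$ if $a\lesssim b\lesssim a$. We abbreviate $\omega_j:=\omega_j(f)$ and set $\rho:=\min\{1,p\}$, so that $d_p^\rho$ satisfies the triangle inequality.

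For $Q\in\D_k$, let $Q^*$ be the intersection of $I$ with the closed concentric cube of side $3\cdot2^{-k}$. Two cubes of $\D_k$ are \emph{neighbours} if their closures intersect. A shift is \emph{non-dyadic} if none of its coordinates is a dyadic rational. In that case $G_j^\theta=\{x_Q^\theta:Q\in\D_j\}$. The shifted Riemann sums of $g\colon[0,1)^n\to[0,\infty)$ are
\[
  R_jg(\theta):=2^{-jn}\sum_{Q\in\D_j}g(x^\theta_Q).
\]
If $\theta$ is uniformly distributed, then $x_Q^\theta$ is uniformly distributed on~$Q$.

We use the discrete Hardy inequality in the following form. For $\alpha>0$, $a_k\ge0$ and $\gamma:=\min\{\rho,q\}$,
\begin{equation}\label{eq:hardy}
  \Big\|\Big(\sum_{k\ge0}\big(2^{-\alpha|k-j|}a_k\big)^\rho\Big)^{1/\rho}\Big\|_{\ell^q(j\ge0)}
  \le\Big(\frac{2}{1-2^{-\alpha\gamma}}\Big)^{1/\gamma}\|(a_k)\|_{\ell^q}.
\end{equation}
It follows from $\ell^\gamma\subset\ell^\rho$ and the triangle inequality in $\ell^{q/\gamma}$.

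\section{Equivalent norms on a suitably shifted grid}\label{sec:some}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:jackson}. We begin with some standard facts, and with the half of the equivalence that holds for every admissible shift.

\subsection{Moduli of continuity and step functions}

For $n=1$ the first lemma is essentially \cite[Lemma~2.2]{FS}.

\begin{lemma}\label{lem:modulus}
  For measurable $f$ one has $\omega_j\le2^{1/\rho}\omega_{j+1}$ and $\|f\|_{s,p,q}\sim\|(2^{js}\omega_j)_{j\ge0}\|_{\ell^q}$.
\end{lemma}

\begin{proof}
  The triangle inequality gives $\delta_f(h)^\rho\le\delta_f(t)^\rho+\delta_f(h-t)^\rho$ for $0<t<h\le1$, which implies the first claim. The bound $\|f\|_{s,p,q}\lesssim\|(2^{js}\omega_j)\|_{\ell^q}$ is clear. Conversely, let $W_k:=\sup\{\delta_f(h):2^{-k-1}<h\le2^{-k}\}$. Averaging over $t\in(h/3,2h/3)$ yields
  \[
    2^{ks}W_k\lesssim\Big(\int_{2^{-k}/6}^{2^{-k}}\big(t^{-s}\delta_f(t)\big)^q\,\frac{\mathrm{d}t}{t}\Big)^{1/q},
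  \]
  so that $\|(2^{ks}W_k)\|_{\ell^q}\lesssim\|f\|_{s,p,q}$. Since $\omega_j=\sup_{k\ge j}W_k$, we conclude by \eqref{eq:hardy} with $\alpha=s$.
\end{proof}

\begin{lemma}\label{lem:approx}
  Let $0<p\le\infty$ and let $f$ be measurable with $\omega_0<\infty$. There are points $a_Q\in E$, indexed by the dyadic cubes, such that for all $k\in\N_0$
  \begin{align}
    \Big(\sum_{Q\in\D_k}\int_{Q^*}d(f(y),a_Q)^p\dd y\Big)^{1/p}&\lesssim\omega_k,\label{eq:approx}\\
    \Big(2^{-kn}\sum_{Q,Q'\in\D_k\text{ neighbours}}d(a_Q,a_{Q'})^p\Big)^{1/p}&\lesssim\omega_k.\label{eq:neighbours}
  \end{align}
  If $p<\infty$, then $\omega_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
  Let $p<\infty$ and $|w|_\infty\le2^{1-k}$. If $x,x+w\in I$, we can pass from $x$ to $x+w$ inside $I$ by at most $2n$ steps of length at most $2^{-k}$ in coordinate directions. Hence $\int_{I\cap(I-w)}d(f(x),f(x+w))^p\dd x\lesssim\omega_k^p$. Integration in $w$ gives
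  \[
    \sum_{Q\in\D_k}\frac1{|Q|}\int_Q\int_{Q^*}d(f(y),f(x))^p\dd y\dd x\lesssim\omega_k^p .
  \]
  For \eqref{eq:approx} take $a_Q:=f(x)$, where $x\in Q$ is a point at which the inner integral does not exceed its mean over~$Q$. If $Q,Q'$ are neighbours, then $Q'\subset Q^*$, and \eqref{eq:neighbours} follows by integrating $d(a_Q,a_{Q'})^p\lesssim d(f,a_Q)^p+d(f,a_{Q'})^p$ over~$Q'$. For $p=\infty$ the same argument applies with essential suprema.

  If $p<\infty$, then \eqref{eq:approx} with $k=0$ shows that $f$ has finite $d_p$-distance from a constant. Hence $f$ is a $d_p$-limit of dyadic step functions. Their moduli tend to zero, and so does that of~$f$.
\end{proof}

From now on $f_k$ denotes the step function equal to $a_Q$ on $Q\in\D_k$. It does not depend on a shift. By \eqref{eq:approx} and \eqref{eq:neighbours},
\begin{equation}\label{eq:v}
  d_p(f,f_j)\lesssim\omega_j,\qquad\text{and}\qquad
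  v_j^\theta(f)\lesssim d_p(S_j^\theta f,f_j)+\omega_j\quad\text{for non-dyadic }\theta .
\end{equation}

\begin{proposition}\label{prop:lower}
  Let $s>0$ and $p,q\in(0,\infty]$. If $\theta$ is admissible for $f$, then $\|f\|_{s,p,q}\lesssim\|f\|_{s,p,q;\theta}$.
\end{proposition}

\begin{proof}
  Let $Q'\in\D_{k+1}$ be contained in $Q\in\D_k$. Both $x_Q^\theta$ and $x^\theta_{Q'}$ belong to $G_{k+1}^\theta\cap Q$, so they are joined by at most $n$ edges of level $k+1$ inside~$Q$. Therefore $d_p(S_k^\theta f,S^\theta_{k+1}f)\lesssim v^\theta_{k+1}(f)$. By admissibility and Fatou's lemma,
  \[
    d_p(f,S_j^\theta f)^\rho\lesssim\sum_{k>j}v_k^\theta(f)^\rho .
  \]
  For $h\le2^{-j}$, the point $x+he_i$ lies in the same cube $Q\in\D_j$ as $x$ or in $Q+2^{-j}e_i$. Hence $\omega_j(S_j^\theta f)\le v_j^\theta(f)$, and
  \[
    \omega_j(f)^\rho\le\omega_j(S^\theta_jf)^\rho+2d_p(f,S_j^\theta f)^\rho\lesssim\sum_{k\ge j}v_k^\theta(f)^\rho .
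  \]
  Now apply \eqref{eq:hardy} with $\alpha=s$ and Lemma~\ref{lem:modulus}.
\end{proof}

\begin{lemma}\label{lem:admissible}
  If $f$ is measurable, then almost every shift is admissible for~$f$.
\end{lemma}

\begin{proof}
  As $I\setminus\Lambda_f$ is a null set, $G^\theta\subset\Lambda_f$ for almost every~$\theta$. Moreover,
  \[
    \int_{[0,1)^n}\int_I\min\{1,d(f,S_j^\theta f)\}\dd x\dd\theta
    =\sum_{Q\in\D_j}\frac1{|Q|}\int_Q\int_Q\min\{1,d(f(x),f(y))\}\dd x\dd y .
  \]
  The right-hand side tends to zero, because $f$ is a limit in measure of dyadic step functions, for which it eventually vanishes. So a subsequence of $S_j^\theta f(x)$ converges to $f(x)$ for almost every $(\theta,x)$, and Fubini's theorem applies.
\end{proof}

\subsection{Choice of the shift}

The next lemma is the core of the argument. It uses the well-known reverse martingale structure of dyadic Riemann sums, which underlies Jessen's theorem~\cite{Jessen}. The idea of meeting infinitely many conditions on the binary digits of $\theta$, possibly only on a null set, was suggested by the work of Peres and Schlag~\cite{PS} on lacunary sequences. Their tool is the Lov\'asz local lemma; here a direct construction is possible.

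\begin{lemma}\label{lem:selection}
  Let $L\ge2$ and let $0=k_0<k_1<\cdots$ be integers with $k_{i+1}\ge k_i+L$. For $i\ge0$ let $g_i\colon[0,1)^n\to[0,\infty)$ be constant on the cubes of $\D_{k_{i+1}}$, and suppose that
  \[
    \beta_l:=\sum_{i\ge l}2^{i-l+1}\int_{[0,1)^n} g_i\dd x<\infty,\qquad l\ge0 .
  \]
  Then the set of non-dyadic shifts $\theta$ such that
  \begin{equation}\label{eq:selection}
    \sum_{i\ge l}R_jg_i(\theta)\le\beta_l\qquad\text{for all }l\ge0\text{ and }k_l\le j\le k_{l+1}
  \end{equation}
  has Hausdorff dimension at least $n-1/L$.
\end{lemma}

\begin{proof}
  We identify a non-dyadic $\theta=\sum_{m\ge1}2^{-m}\theta_m$ with its sequence of digits in the compact space $\Omega:=(\{0,1\}^n)^\N$. A function which is constant on the cubes of $\D_k$ is a function of the first $k$ digits, and we regard it as a function on~$\Omega$. The points $x_Q^\theta$, $Q\in\D_j$, arise from $\theta$ by replacing the first $j$ digits in all possible ways. Hence $R_j$ is the operator which averages over the first $j$ digits. We call the digits with $k_l<m\le k_{l+1}$ the $l$-th block.\smallskip

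  \noindent\textit{Step~1: Finitely many blocks.} Fix $N\in\N$ and let $H_l:=\sum_{l\le i<N}g_i$, so that $H_N=0$. We define a random element of $\Omega$ by setting $\theta_m=0$ for $m>k_N$ and then choosing the blocks $l=N-1,\dots,0$, in this order.

  Suppose that the digits beyond $k_{l+1}$ have been chosen and that $R_{k_{l+1}}H_{l+1}\le\beta_{l+1}$. This holds trivially for $l=N-1$. Since $R_{k_{l+1}}g_l=\int g_l$, we have
  \[
    R_{k_{l+1}}H_l\le\beta_{l+1}+\int g_l\dd x=\frac{\beta_l}2 .
  \]
  The function $R_jH_l$ depends only on the digits beyond~$j$, and its average over $\theta_{j+1}$ is $R_{j+1}H_l$. So, if the $l$-th block is uniformly distributed, then $R_jH_l$ for $j=k_{l+1},k_{l+1}-1,\dots,k_l$ is a non-negative martingale with mean at most $\beta_l/2$. By Doob's maximal inequality, at least half of the possible values of the block satisfy
  \begin{equation}\label{eq:doob}
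    \max_{k_l\le j\le k_{l+1}}R_jH_l\le\beta_l .
  \end{equation}
  We choose the block uniformly among these values. Then $R_{k_l}H_l\le\beta_l$, and the induction continues.

  Let $\mu_N$ be the resulting law on~$\Omega$. Given the later digits, each value of a block has at most twice its uniform probability. Consequently, if $k_l<k\le k_{l+1}$ and $l<N$, then every cylinder $Z$ prescribing the first $k$ digits satisfies
  \begin{equation}\label{eq:frostman}
    \mu_N(Z)\le2^{l+1}2^{-kn}\le2\cdot2^{-k(n-1/L)},
  \end{equation}
  where we used $lL\le k_l<k$.\smallskip

  \noindent\textit{Step~2: Passage to the limit.} Let $\mu$ be a weak limit point of $(\mu_N)$. Cylinders are open and closed, so $\mu$ satisfies \eqref{eq:frostman} for all $k\ge1$. For $l<M$, the set on which $\sum_{l\le i<M}R_jg_i\le\beta_l$ for all $k_l\le j\le k_{l+1}$ is a finite union of cylinders. By \eqref{eq:doob} it has full $\mu_N$-measure for $N\ge M$, and hence full $\mu$-measure. Letting $M\to\infty$, we see that \eqref{eq:selection} holds $\mu$-almost everywhere.

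  If the entire digit sequence of one of the $n$ coordinates is prescribed, the resulting subset of $\Omega$ is covered by $2^{k(n-1)}$ cylinders of length~$k$. It is thus $\mu$-null by \eqref{eq:frostman}. In particular, $\mu$-almost surely no coordinate has eventually constant digits. So $\mu$ may be viewed as a probability measure on the non-dyadic shifts satisfying \eqref{eq:selection}, with $\mu(Q)\le2\cdot2^{-k(n-1/L)}$ for $Q\in\D_k$. The mass distribution principle \cite[Chapter~4]{Falconer} gives the claim.
\end{proof}

\subsection{Sampling at all scales}

We apply Lemma~\ref{lem:selection} along the scales at which the modulus of continuity drops by a fixed factor. Such sequences of scales are a familiar tool in approximation theory, cf.\ Oskolkov~\cite{Oskolkov}.

\begin{proof}[Proof of Theorem~\ref{thm:jackson}]
  If $\omega_0=0$, then $f$ is constant by \eqref{eq:approx}, and there is nothing to prove. Otherwise we rescale the metric so that $\omega_0=1$.\smallskip

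  \noindent\textit{Step~1: The scales.} Fix an integer $L\ge\max\{4,1/\varepsilon\}$ and set
  \[
    A:=2^{L/\rho},\qquad\lambda:=A^{p/2}\ge4,\qquad k_i:=\min\{k\ge0:\omega_k\le A^{-i}\}.
  \]
  The $k_i$ are finite by Lemma~\ref{lem:approx}, and $k_0=0$. Minimality and Lemma~\ref{lem:modulus} give $\omega_{k_i}>2^{-1/\rho}A^{-i}$, and hence $\omega_{k_i+L-1}>A^{-i-1}$. Thus $k_{i+1}\ge k_i+L$. Note also that $\omega_{k_i}^p\le\lambda^{-2i}$.\smallskip

  \noindent\textit{Step~2: The functions $g_i$.} Let $U_i$ be the union of all cubes $Q\in\D_k$, $k_i\le k\le k_{i+1}$, such that
  \[
    \int_{Q^*}d(f(y),a_P)^p\dd y>\lambda^{-i}|Q|,\qquad\text{where }Q\subset P\in\D_{k_i}.
  \]
  Since $Q^*\subset P^*$, the Hardy--Littlewood maximal function of $\1_{P^*}d(f,a_P)^p$ is bounded below on $U_i\cap P$ by a dimensional constant times $\lambda^{-i}$. The weak type $(1,1)$ inequality and \eqref{eq:approx} yield
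  \[
    |U_i|\lesssim\lambda^i\sum_{P\in\D_{k_i}}\int_{P^*}d(f(y),a_P)^p\dd y\lesssim\lambda^{-i}.
  \]
  The function
  \[
    g_i:=\lambda^i\,d(f_{k_i},f_{k_{i+1}})^p+\1_{U_i}
  \]
  is constant on the cubes of $\D_{k_{i+1}}$, and $\int g_i\lesssim\lambda^{-i}$ by \eqref{eq:v}. As $\lambda\ge4$, the numbers in Lemma~\ref{lem:selection} satisfy $\beta_l\lesssim\lambda^{-l}$. It remains to show that every non-dyadic $\theta$ satisfying \eqref{eq:selection} has the required properties.\smallskip

  \noindent\textit{Step~3: The values on the grid.} Let $x\in G^\theta$. By \eqref{eq:selection} we have $\sum_ig_i(x)<\infty$. Since $d(f_{k_i}(x),f_{k_{i+1}}(x))\le\lambda^{-i/p}g_i(x)^{1/p}$ and $E$ is complete, $f_{k_i}(x)$ converges to some $z\in E$, and
  \begin{equation}\label{eq:pointwise}
    d(z,f_{k_l}(x))^p\le\Big(\sum_{i\ge l}\lambda^{-i/p}\Big)^p\sup_{i\ge l}g_i(x)\lesssim\lambda^{-l}\sum_{i\ge l}g_i(x),\qquad l\ge0 .
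  \end{equation}
  Furthermore, $x\notin U_i$ for all large~$i$. For such $i$ and $k_i\le k\le k_{i+1}$, the cube $Q\in\D_k$ containing $x$ satisfies
  \[
    \frac1{|Q|}\int_{Q^*}d(f(y),z)^p\dd y\lesssim\lambda^{-i}+d(f_{k_i}(x),z)^p ,
  \]
  and the right-hand side tends to zero as $i\to\infty$. Since $Q^*\supset I\cap B(x,2^{-k})$, it follows that $x\in\Lambda_f$ and $f(x)=z$.\smallskip

  \noindent\textit{Step~4: The estimate.} Given $j$, choose $l$ with $k_l\le j<k_{l+1}$. The function $f_{k_l}$ is constant on the cubes of~$\D_j$. Hence \eqref{eq:pointwise} and \eqref{eq:selection} give
  \[
    d_p(S_j^\theta f,f_{k_l})^p=2^{-jn}\sum_{x\in G_j^\theta}d(f(x),f_{k_l}(x))^p
    \lesssim\lambda^{-l}\sum_{i\ge l}R_jg_i(\theta)\lesssim\lambda^{-2l}=A^{-lp}.
  \]
  We also have $d_p(f,f_{k_l})\lesssim A^{-l}$, and $\omega_j>A^{-l-1}$ because $j<k_{l+1}$. Therefore $d_p(f,S_j^\theta f)\lesssim\omega_j$, and \eqref{eq:v} yields $v_j^\theta(f)\lesssim\omega_j$. Finally, $\omega_j\to0$, so a subsequence of $(S^\theta_jf)$ converges to $f$ almost everywhere. Together with Step~3 this shows that $\theta$ is admissible.
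\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The lower bound, and with it the inclusion $b^s_{p,q;\theta}\subset B^s_{p,q}$, is Proposition~\ref{prop:lower}. Let $f\in B^s_{p,q}(I;E)$ and $p<\infty$. By Lemma~\ref{lem:modulus} we have $\omega_0<\infty$, and every shift provided by Theorem~\ref{thm:jackson} satisfies $\|f\|_{s,p,q;\theta}\lesssim\|f\|_{s,p,q}$. Taking $\varepsilon=1/2$ gives the upper bound, and letting $\varepsilon\to0$ gives the statement on the dimension. If $p=\infty$, then every shift can be used, by Proposition~\ref{prop:upper}~(1) below.
\end{proof}

\section{Results for fixed and for random shifts}\label{sec:thresholds}

This section contains the proof of Theorem~\ref{thm:thresholds}. We first establish the upper bounds and then show that they fail at and below the stated thresholds.

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
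  Let $s>0$, $p,q\in(0,\infty]$ and $f\in B^s_{p,q}(I;E)$.
  \begin{enumerate}
    \item If $s>n/p$, then $f$ is continuous and $\|f\|_{s,p,q;\theta}\lesssim\|f\|_{s,p,q}$ for every~$\theta$.
    \item If $\max\{p,q\}\le r<\infty$ and $s>n/p-n/r$, then $\int_{[0,1)^n}\|f\|^r_{s,p,q;\theta}\dd\theta\lesssim\|f\|^r_{s,p,q}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The function $\psi_k:=d(f_k,f_{k+1})$ is constant on the cubes of $\D_{k+1}$, and $\|\psi_k\|_{L^p}\lesssim\omega_k$ by \eqref{eq:v}. Consequently,
  \begin{equation}\label{eq:sup}
    \Big(2^{-jn}\sum_{Q\in\D_j}\sup_Q\psi_k^p\Big)^{1/p}\le2^{(k+1-j)n/p}\|\psi_k\|_{L^p}\lesssim2^{(k-j)n/p}\omega_k,\qquad k\ge j .
  \end{equation}

  (1) By Lemma~\ref{lem:modulus}, $\sum_k2^{kn/p}\omega_k<\infty$. So \eqref{eq:sup} with $j=0$ shows that $(f_k)$ converges uniformly on $[0,1)^n$, and the limit equals $f$ almost everywhere. By \eqref{eq:neighbours}, the values of $f_k$ on neighbouring cubes have distance $\lesssim2^{kn/p}\omega_k\to0$. Hence the limit is uniformly continuous and extends continuously to~$I$. By our convention on point values, this extension is~$f$.

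  For $Q\in\D_j$ we now have $\sup_{\overline Q}d(f,a_Q)\le\sum_{k\ge j}\sup_Q\psi_k$. The endpoints of an edge of level $j$ lie in the closures of equal or neighbouring cubes of $\D_j$, and each closed cube contains at most $2^n$ points of $G_j^\theta$. Thus \eqref{eq:neighbours} and \eqref{eq:sup} give
  \[
    v_j^\theta(f)^\rho\lesssim\sum_{k\ge j}\big(2^{(k-j)n/p}\omega_k\big)^\rho
  \]
  for every~$\theta$. We conclude by \eqref{eq:hardy} with $\alpha=s-n/p$ and Lemma~\ref{lem:modulus}.

  (2) For $k\ge j$, the function $\theta\mapsto R_j(\psi_k^p)(\theta)$ has integral $\|\psi_k\|_{L^p}^p\lesssim\omega_k^p$. By \eqref{eq:sup} its supremum is $\lesssim2^{(k-j)n}\omega_k^p$. Since $r\ge p$, it follows that
  \[
    \big\|R_j(\psi_k^p)^{1/p}\big\|_{L^r(\mathrm{d}\theta)}\lesssim2^{(k-j)(n/p-n/r)}\omega_k .
  \]
  As $\sum_kd_p(f,f_k)^p<\infty$, we have $f_k\to f$ almost everywhere. Hence, for almost every $\theta$, this convergence holds at all points of $G^\theta$, and then
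  \[
    d_p(S_j^\theta f,f_j)^\rho\le\sum_{k\ge j}R_j(\psi_k^p)(\theta)^{\rho/p}.
  \]
  By \eqref{eq:v} and the triangle inequality in $L^{r/\rho}$,
  \[
    \|v_j^\theta(f)\|_{L^r(\mathrm{d}\theta)}^\rho\lesssim\sum_{k\ge j}\big(2^{(k-j)(n/p-n/r)}\omega_k\big)^\rho .
  \]
  Since $r\ge q$, Minkowski's inequality bounds the $L^r(\mathrm{d}\theta)$-norm of $\|f\|_{s,p,q;\theta}$ by the $\ell^q$-norm of $(2^{js}\|v_j^\theta(f)\|_{L^r(\mathrm{d}\theta)})_{j\ge0}$. It remains to apply \eqref{eq:hardy} with $\alpha=s-n/p+n/r$ and Lemma~\ref{lem:modulus}.
\end{proof}

\subsection{Counterexamples}

Let $0<s<1$, $0<p<\infty$ and $\sigma:=n/p-s$. Fix a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Write $\langle x\rangle$ for the distance from $x\in\R^n$ to $\Z^n$ in the maximum norm. Our building blocks are the periodic arrays of narrow bumps
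\[
  \eta_{m,k}(x):=2^{k\sigma-ms}\,\chi\big(2^k\langle2^mx\rangle\big),\qquad m,k\in\N,\quad x\in\R^n .
\]
They are Lipschitz and $2^{-m}\Z^n$-periodic. Norms of functions on $\R^n$ refer to their restrictions to~$I$.

\begin{lemma}\label{lem:bumps}
  Let $\xi\in\R^n$.
  \begin{enumerate}
    \item If $F=\sum c_{m,k}\eta_{m,k}$ converges uniformly and no two of its terms have the same value of $m+k$, then $\|F(\cdot-\xi)\|_{s,p,q}\lesssim\|(c_{m,k})\|_{\ell^q}$.
    \item Let $1\le j\le K$ and $\Phi=\sum_{k=j}^Kc_k\eta_{m,k}$ with $c_k\ge0$. If
    \begin{equation}\label{eq:resonance}
      \theta-\xi\in[0,2^{-m-K-2})^n+2^{-m-j}\Z^n,
    \end{equation}
    then
    \[
      2^{(m+j)s}\,v^\theta_{m+j}\big(\Phi(\cdot-\xi)\big)\ge2^{-n/p}\sum_{k=j}^Kc_k2^{(k-j)\sigma}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) An increment of $\eta_{m,k}(\cdot-\xi)$ with step $h$ has size $\lesssim2^{k\sigma-ms}\min\{1,2^{m+k}h\}$. It is non-zero on a subset of $I$ of measure at most $2\cdot2^{-kn}$. Hence
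  \[
    2^{js}\omega_j\big(\eta_{m,k}(\cdot-\xi)\big)\lesssim2^{(j-m-k)s}\min\{1,2^{m+k-j}\}\le2^{-\min\{s,1-s\}|j-m-k|},
  \]
  and the claim follows from \eqref{eq:hardy} and Lemma~\ref{lem:modulus}.

  (2) By \eqref{eq:resonance}, the lattice $\theta+2^{-m-j}\Z^n$ contains $\xi+y+2^{-m}\Z^n$ for some $y\in[0,2^{-m-K-2})^n$. Let $x$ be a point of the latter set and $x':=x+2^{-m-j}e_1$. For $j\le k\le K$ we have
  \[
    \langle2^m(x-\xi)\rangle\le2^{-k-2},\qquad\langle2^m(x'-\xi)\rangle\ge\min\{2^{-j},3/8\}\ge2^{-k-1}.
  \]
  Thus $\Phi(x-\xi)=2^{-ms}\sum_kc_k2^{k\sigma}$ and $\Phi(x'-\xi)=0$. At least $(2^m-1)^n\ge2^{(m-1)n}$ of the pairs $\{x,x'\}$ lie in $I$, and they are distinct edges of level $m+j$. This gives the asserted bound.
\end{proof}

For $\xi=0$, condition \eqref{eq:resonance} says that the binary digits of $\theta$ with index in $(m+j,m+K+2]$ vanish. This event has probability $2^{-n(K-j+2)}$.

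\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
  \textit{Step~1: The positive statements.} In (1) they follow from Propositions~\ref{prop:lower} and~\ref{prop:upper}~(1). For (3), suppose that $s>n/p-n/\max\{q,r\}$ and put $u:=\max\{p,q,r\}$. Then $s>n/p-n/u$. The upper bound follows from H\"older's inequality and Proposition~\ref{prop:upper}, where we use part (2) with exponent $u$ if $u<\infty$ and part (1) otherwise. The lower bound follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:admissible}. The positive statement in (2) follows from (3) with some $r\le q$ and from Lemma~\ref{lem:admissible}.

  In all the remaining cases we have $p<\infty$ and $\sigma\ge0$.\smallskip

  \noindent\textit{Step~2: A continuous Besov function.} For $\nu\ge2$ let $K_\nu:=\lceil n^{-1}\log_2\nu\rceil$, so that $2^{nK_\nu}\sim\nu$. Set
  \[
    F_\nu:=c_\nu\eta_{m_\nu,K_\nu}\ \text{ with }\ c_\nu:=(\nu\log^2\nu)^{-1/q}\quad\text{if }q<\infty,\qquad
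    F_\nu:=\sum_{k=1}^{K_\nu}\eta_{m_\nu,k}\quad\text{if }q=\infty .
  \]
  The integers $m_\nu$ are chosen successively, and so large that
  \[
    m_{\nu+1}\ge m_\nu+K_\nu+2,\qquad\sup|F_\nu|\le2^{-\nu},\qquad2^{-m_\nu(1-s)}\operatorname{Lip}\Big(\sum_{\nu'<\nu}F_{\nu'}\Big)\le2^{-\nu}.
  \]
  For every $\xi\in\R^n$ the function $f:=\sum_\nu F_\nu(\cdot-\xi)$ is continuous, and it belongs to $B^s_{p,q}(I;\R)$ by Lemma~\ref{lem:bumps}~(1).

  Consider a level $m_\nu+j$ with $1\le j\le K_\nu$. The terms with $\nu'>\nu$ are $2^{-m_\nu-j}\Z^n$-periodic, so they have no increments along the edges of this level. The terms with $\nu'<\nu$ together contribute $\lesssim2^{-\nu-j(1-s)}$ to $2^{(m_\nu+j)s}v_{m_\nu+j}^\theta$, by the Lipschitz bound. Therefore the quantities
  \[
    Y_\nu(\theta):=\Big\|\Big(2^{(m_\nu+j)s}v^\theta_{m_\nu+j}\big(F_\nu(\cdot-\xi)\big)\Big)_{1\le j\le K_\nu}\Big\|_{\ell^q}
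  \]
  satisfy
  \begin{equation}\label{eq:Y}
    \|(Y_\nu(\theta))_{\nu\ge2}\|_{\ell^q}\lesssim\|f\|_{s,p,q;\theta}+1 .
  \end{equation}

  \noindent\textit{Step~3: A fixed shift, $s\le n/p$.} Take $\xi=\theta$, so that \eqref{eq:resonance} always holds. If $q<\infty$, then Lemma~\ref{lem:bumps}~(2) gives $Y_\nu(\theta)^q\gtrsim c_\nu^qK_\nu\gtrsim(\nu\log\nu)^{-1}$. If $q=\infty$, its case $j=1$ gives $Y_\nu(\theta)\gtrsim K_\nu\to\infty$. In both cases $\|f\|_{s,p,q;\theta}=\infty$ by \eqref{eq:Y}. This completes the proof of (1).\smallskip

  \noindent\textit{Step~4: A random shift, $s\le n/p-n/q$.} Take $\xi=0$ and let $\theta$ be uniformly distributed. Let $\mathcal A_{\nu,j}$ be the event \eqref{eq:resonance} with $m=m_\nu$ and $K=K_\nu$. For different $\nu$ these families of events depend on disjoint sets of digits, so they are independent.

  If $q=\infty$, then $Y_\nu\gtrsim K_\nu$ on $\mathcal A_{\nu,1}$, which has probability $2^{-n(K_\nu+1)}\sim1/\nu$. By the second Borel--Cantelli lemma, $(Y_\nu)$ is almost surely unbounded.

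  If $q<\infty$, then $\sigma q\ge n$, and Lemma~\ref{lem:bumps}~(2) gives
  \[
    Y_\nu^q\gtrsim X_\nu:=c_\nu^q\sum_{j=1}^{K_\nu}2^{n(K_\nu-j)}\1_{\mathcal A_{\nu,j}}.
  \]
  The random variables $X_\nu$ are independent and non-negative. They are uniformly bounded, since $X_\nu\le c_\nu^q2^{nK_\nu}\lesssim1$. Their expectations $4^{-n}c_\nu^qK_\nu\gtrsim(\nu\log\nu)^{-1}$ are not summable. By Kolmogorov's three-series theorem and the zero-one law, $\sum_\nu X_\nu=\infty$ almost surely.

  In both cases \eqref{eq:Y} shows that $\|f\|_{s,p,q;\theta}=\infty$ for almost every~$\theta$, which completes the proof of (2).\smallskip

  \noindent\textit{Step~5: Averages, $s\le n/p-n/\max\{q,r\}$.} If $r\le q$, then Step~4 provides a counterexample. Otherwise $\sigma r\ge n$. Let $f=\eta_{1,K}$, so that $\|f\|_{s,p,q}\lesssim1$, and let $\mathcal A_j$ be the event \eqref{eq:resonance} with $\xi=0$ and $m=1$. Then
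  \[
    \|f\|_{s,p,q;\theta}^r\gtrsim\max_{1\le j\le K}2^{n(K-j)}\1_{\mathcal A_j}(\theta)\ge\frac12\sum_{j=1}^K2^{n(K-j)}\1_{\mathcal A_j}(\theta).
  \]
  The integral of the right-hand side is $4^{-n}K/2$, which is unbounded in~$K$. This completes the proof of (3).
\end{proof}

\subsection{The constant for a fixed grid}

The same building blocks show how the equivalence for a fixed grid, and in particular the one in~\cite{LPT}, degenerates at the critical regularity.

\begin{proposition}\label{prop:constant}
  Fix $n<p<\infty$, $0<q\le\infty$ and a shift~$\theta$. For $n/p<s<1$, let $C(s)$ be the smallest constant such that $\|f\|_{s,p,q;\theta}\le C(s)\|f\|_{s,p,q}$ for all $E$ and all continuous $f\colon I\to E$. Then, as $s\downarrow n/p$ and with implicit constants depending only on $n,p,q$,
  \[
    C(s)\sim(s-n/p)^{-\max\{1,1/q\}} .
  \]
\end{proposition}

\begin{proof}
  Let $\alpha:=s-n/p=-\sigma$. The constants in Lemmas~\ref{lem:modulus} and~\ref{lem:bumps} stay bounded for $s$ in a compact subset of $(0,1)$. Hence the only constant in the proof of Proposition~\ref{prop:upper}~(1) that degenerates is the one in \eqref{eq:hardy}. Since $\rho=1$, it is of order $\alpha^{-1/\min\{1,q\}}$, which is the upper bound.

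  For the lower bound let $K:=\lceil1/\alpha\rceil$, so that $2^{(k-j)\sigma}\ge1/16$ for $1\le j\le k\le2K$. We apply Lemma~\ref{lem:bumps} with $\xi=\theta$ and $j=1,\dots,K$. The function $f=\eta_{1,K}(\cdot-\theta)$ satisfies $\|f\|_{s,p,q}\lesssim1$ and $\|f\|_{s,p,q;\theta}\gtrsim K^{1/q}$. The function $f=\sum_{k=K+1}^{2K}\eta_{1,k}(\cdot-\theta)$ satisfies $\|f\|_{s,p,q}\lesssim K^{1/q}$ and $\|f\|_{s,p,q;\theta}\gtrsim K^{1+1/q}$. Hence $C(s)\gtrsim\max\{K^{1/q},K\}$.
\end{proof}

\end{document}
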